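\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Positive eigenfunctions and a classification of solutions\\ of lattice KP type equations}
\author{Claude}
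\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenfunction of a nonlocal $\bar\partial$ problem is known to generate particular solutions of the lattice modified Kadomtsev-Petviashvili (KP), lattice Schwarzian KP and Nijhoff-Quispel-Capel KP equations. We solve the converse problem for positive solutions. Over a lattice KP solution with a mild positivity property, each positive modified solution is given by a unique measure on an ordered set, the spectral line. When this measure is not a point mass, we find all increasing Schwarzian solutions over it, and we prove that the associated Darboux transformation replaces the convex hull of its support by the set of its cuts. Neither decay nor periodicity is assumed. For totally nonnegative solitons, on a constant, elliptic or more general background, the spectral line is computed explicitly: it consists of the maximal arcs of the soliton matrix and the spectral parameters that no arc covers. This determines which of the known solutions have constant sign and which positive solutions they omit.

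\begin{description}
\item[Keywords:] lattice KP type equation; eigenfunction; Dbar problem; Darboux transformation; total positivity; soliton solution
\item[Mathematics Subject Classification:] 37K60, 37K35, 60J50
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

A solution of a Lax pair often satisfies an integrable nonlinear equation of its own. Such eigenfunction equations were studied in the continuous case by Konopelchenko \cite{K}. For the Kadomtsev-Petviashvili (KP) hierarchy they form the chain of KP, modified KP and Schwarzian KP equations \cite{BK}. The eigenfunction equations of the lattice Korteweg-de Vries equation were constructed in \cite{WZZZ}, derived from a $\bar\partial$ problem in \cite{SZZ}, and solved with elliptic solitons in \cite{LSZZ}.

The three-dimensional case was treated recently by Shi, van der Kamp, Zhang and Zhang \cite{SKZZ}. They started from a nonlocal $\bar\partial$ problem of the type introduced in \cite{ZM},
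\begin{equation}\label{dbar}
\bar\partial\phi(p)=\int_{\mathbb C}\phi(q)R(q,p)\dd q\wedge\mathrm{d}\bar q,\qquad \phi(p)=1+up^{-1}+\cdots\quad(p\to\infty),
\end{equation}
with a separable kernel. Its solution is an eigenfunction of the lattice KP (lKP) equation. They showed that a value $\phi(c)$ solves the lattice modified KP (lmKP) equation. They also showed that a logarithmic derivative of $\phi$, and a quotient of two values of $\phi$, lead to the lattice Schwarzian KP (lSKP) and Nijhoff-Quispel-Capel KP (NQC-KP) equations. For a fixed lKP solution these are families with one or two spectral parameters. It is natural to ask what the full set of solutions over that lKP solution looks like, at least among those without changes of sign.

The model for an answer is Widder's theorem \cite{W}: a positive solution of the heat equation on the whole plane is a mixture of exponentials. Partial results are known for the continuous KP equation. Pompili \cite{P} classified the solutions of the Miura equation that are close to a modulated kink. Han, Huang, Li and Zhang \cite{HHLZ} considered modified KP solitons obtained from a single dressed Lam\'e function. They gave a sufficient condition for regularity, and a necessary and sufficient one for $\mathrm{Gr}(1,M)_{>0}$. In probability, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} proved that the extremal Gibbs measures of a planar directed polymer in an ergodic environment are totally ordered. We know of no description of all positive eigenfunctions of a general KP soliton, continuous or discrete.

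We give such a description on the lattice. The extremal positive eigenfunctions of an lKP solution form an ordered set, which we call its spectral line; this preliminary fact adapts \cite{D,JRS}. We then prove three theorems.
\begin{itemize}
\item If the $\bar\partial$ eigenfunction stays between positive constants for each real $p$ in the relevant interval, then its values exhaust the spectral line (Theorem \ref{thm-dbar}). The same holds for Lam\'e functions on an elliptic background.
\item Over any non-extremal positive lmKP solution, all increasing solutions of the lSKP and NQC-KP equations are given by monotone spectral data. This yields a rule for the change of the spectral line under a Darboux transformation (Theorem \ref{thm-cut}).
\item For totally nonnegative solitons of any rank, the spectral line is the set of maximal arcs of the soliton matrix (Theorem \ref{thm-arc}).
\end{itemize}
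For the totally nonnegative solitons of \cite{SKZZ}, these results give all positive lmKP solutions and all increasing lSKP solutions. In general the list includes extremal solutions that are not values of $\phi$.

Sec.\ref{sec-2} introduces the spectral line and treats the lmKP equation. Sec.\ref{sec-3} deals with the lSKP and NQC-KP equations. Solitons are studied in Sec.\ref{sec-4}, which ends with a comparison with the formulations of \cite{SKZZ}. Sec.\ref{sec-5} contains conclusions.

\section{Positive eigenfunctions and the lmKP equation}\label{sec-2}

In this section we recall the equations, reduce the Lax pair to a planar recursion, and give a criterion for a family of eigenfunctions to be complete.

\subsection{Lax pair and lKP-type equations}\label{sec-2-1}

Functions are defined on $\Z^3$, with coordinates $(n,m,l)$. The unit shifts are $E_1\psi=\wt\psi$, $E_2\psi=\wh\psi$ and $E_3\psi=\dot\psi$, and $\Delta_i=E_i-1$. We fix real parameters $\alpha,\beta>\zeta$ and write
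\[
\rho(p)=(\alpha+p)^n(\beta+p)^m(\zeta+p)^l,\qquad |\eta_1,\dots,\eta_N|=\det\big(E_3^{j-1}\eta_i\big)_{i,j=1}^N .
\]
The Lax pair
\begin{equation}\label{lax}
\wt\psi=\dot\psi+f\psi,\qquad \wh\psi=\dot\psi+g\psi
\end{equation}
is compatible when $(f,g)$ solves the lKP equation
\begin{equation}\label{lkp}
\wh f+\dot g=\wt g+\dot f,\qquad \wh f g=\wt g f .
\end{equation}
An \emph{eigenfunction} is a real solution of \eqref{lax} on all of $\Z^3$. In the setting of \eqref{dbar}, $\rho(p)\phi(p)$ solves \eqref{lax} with $f=\alpha-\zeta+\wt u-\dot u$ and $g=\beta-\zeta+\wh u-\dot u$ \cite{SKZZ}. The \emph{vacuum} is the case $\phi=1$, $u=0$.

For $c>-\zeta$, the lmKP equation is
\[
E_3\frac{(\alpha+c)\wt w-(\beta+c)\wh w}{w}+E_1\frac{(\beta+c)\wh w-(\zeta+c)\dot w}{w}+E_2\frac{(\zeta+c)\dot w-(\alpha+c)\wt w}{w}=0 .
\]
Its Miura transformation to $(f,g)$ says precisely that $\theta=\rho(c)w$ solves \eqref{lax}. Hence the positive lmKP solutions with Miura image $(f,g)$ are the positive eigenfunctions divided by $\rho(c)$.

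The lSKP equation is
\begin{equation}\label{skp}
(E_1\Delta_2z)(E_2\Delta_3z)(E_3\Delta_1z)=(E_1\Delta_3z)(E_2\Delta_1z)(E_3\Delta_2z).
\end{equation}
It follows from the B\"acklund transformation
\begin{equation}\label{bt}
\wt\theta\,\Delta_1z=\wh\theta\,\Delta_2z=\dot\theta\,\Delta_3z .
\end{equation}
If \eqref{bt} holds for a positive eigenfunction $\theta$, we say that $z$ \emph{lies over} $\theta$. The three differences $\Delta_iz$ then have the same sign, and we call $z$ \emph{increasing} if they are positive everywhere.

For $b>a>-\zeta$, put
\begin{equation}\label{nqc}
Z=\frac{1}{b-a}\Big(\frac{\rho(a)}{\rho(b)}z-1\Big),\qquad\text{so that}\qquad
(\alpha+b)\wt Z-(\alpha+a)Z+1=\frac{(\alpha+a)\rho(a)}{(b-a)\rho(b)}\Delta_1z,
\end{equation}
and similarly in the other two directions. This substitution turns \eqref{skp} into the NQC-KP equation \cite{SKZZ}. Increasing $z$ correspond to solutions $Z$ for which all factors of that equation are positive. Every result below on $z$ is therefore also a result on $Z$.

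\subsection{The spectral line}\label{sec-2-2}

Assume $f,g>0$. Let $(t,l)\in\Z^2$ denote the site $(-\lceil t/2\rceil,-\lfloor t/2\rfloor,l)$; these sites form a staircase. On the staircase \eqref{lax} becomes
\begin{equation}\label{rec}
\psi(t,l)=\gamma(t,l)\psi(t+1,l)+\psi(t+1,l+1),
\end{equation}
where $\gamma(t,l)$ is $f(t+1,l)$ for even $t$ and $g(t+1,l)$ for odd $t$. By compatibility, arbitrary values on a line $(n_0,m_0,\cdot)$ extend uniquely to $n\ge n_0$, $m\geq m_0$. Thus eigenfunctions correspond bijectively to solutions of \eqref{rec}, and positivity and nonnegativity are preserved.

A \emph{path} takes steps $(t,l)\to(t+1,l)$, of weight $\gamma(t,l)$, and $(t,l)\to(t+1,l+1)$, of weight $1$. Its level at time $t$ is $X_t$. The \emph{cone} of a site $x$ is the set of sites reached by paths from $x$. Let $G(x;t,j)$ be the total weight of the paths from $x$ to $(t,j)$. For all $t$ later than $x$,
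\[
\psi(x)=\sum_jG(x;t,j)\psi(t,j).
\]
The matrix $(G(s,l;t,j))_{l,j}$ is a product of nonnegative bidiagonal matrices, so all its minors are nonnegative.

We call $(f,g)$ \emph{admissible} if $f,g>0$ and every nonnegative eigenfunction is either positive or identically zero. This is a mild condition. The second equation of \eqref{lkp} provides a positive function $v$ with $f=\wt v/v$ and $g=\wh v/v$.

\begin{lemma}\label{lem-adm}
Suppose that $f$ and $g$ lie between two positive constants, and that $v$ can be chosen with $\inf\dot v/v>0$. Then $(f,g)$ is admissible.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ have a zero without vanishing identically. Then $\psi$ vanishes on the cone of some staircase site. It is also positive along some infinite path, which eventually stays on one side of this cone.

If the path is below the cone, it is eventually at a constant level. Take the highest level $l$ below the cone on which $\psi$ is positive for all $t$. For large $t$ we have $\psi(t,l+1)=0$. Since $\gamma(t,l)=v(t,l)/v(t+1,l)$, this gives $\psi(t,l)=Cv(t,l)$ with $C>0$. The function $y(t)=\psi(t,l-1)/v(t,l-1)$ then satisfies
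\[
y(t)-y(t+1)=\frac{C\,v(t,l)}{\gamma(t,l)\,v(t,l-1)} .
\]
The right side is bounded below by a positive constant, which contradicts $y\ge0$.

If the path is above the cone, take the lowest diagonal $l=t+d$ above the cone on which $\psi$ is positive for all $t$. For large $t$ we have $\psi(t,t+d-1)=0$, so $\psi(t,t+d)=C>0$. Now $y(t)=\psi(t,t+d+1)$ satisfies $y(t)-y(t+1)=C\gamma(t,t+d+1)$, which gives the same contradiction.
\end{proof}

For a solution given by a positive tau function one can take $v=(\alpha-\zeta)^n(\beta-\zeta)^m\dot\tau/\tau$. The lemma then applies whenever the second differences of $\log\tau$ are bounded.

A positive eigenfunction is \emph{extremal} if every nonnegative eigenfunction below it is a multiple of it. For a nonnegative eigenfunction $\theta$, we define a measure $\PP_x^\theta$ on infinite paths from $x$. The set of paths that begin with a given finite path, ending at $y$, has mass equal to the weight of that path times $\theta(y)$. This measure is linear in $\theta$ and has total mass $\theta(x)$. Let $\cT$ be the tail $\sigma$-field of the paths.

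The existence and uniqueness of the representation below is Martin boundary theory \cite{D}. The ordering of two extremals is, in essence, that of \cite{JRS}. Since we need deterministic environments and determinants of all orders, we include a proof, which uses the method of \cite{KM}.

\begin{proposition}\label{prop}
Let $(f,g)$ be admissible. An extremal eigenfunction with $\psi(0)=1$ is determined by the number $\sigma=\dot\psi(0)$. Denote it by $\psi_\sigma$, and let $\Sigma\subset(0,\infty)$ be the set of these numbers.
\begin{itemize}
\item[(i)] Every nonnegative eigenfunction has the form $\theta=\int_\Sigma\psi_\sigma\dd\mu(\sigma)$ for a unique finite measure $\mu$.
\item[(ii)] If $\sigma_1<\dots<\sigma_N$, then $|\psi_{\sigma_1},\dots,\psi_{\sigma_N}|>0$ on $\Z^3$.
\item[(iii)] For $\PP^\theta_x$-almost every path there is $\sigma(X)\in\Sigma$ such that $G(y;t,X_t)/G(0;t,X_t)\to\psi_{\sigma(X)}(y)$ for all staircase sites $y$. The distribution of $\sigma(X)$ is $\psi_\sigma(x)\dd\mu(\sigma)$.
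\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta$ be positive. For $B\in\cT$, the function $\theta_B(x)=\PP^\theta_x(B)$ solves \eqref{rec}, and $\PP_x^{\theta_B}=1_B\PP_x^\theta$. By admissibility, all $\PP_x^\theta$ have the same null sets in $\cT$.

Suppose $x$ is in the cone of $x_0$. On the $\sigma$-field generated by $X_t,X_{t+1},\dots$, the density of $\PP^\theta_x$ with respect to $\PP^\theta_{x_0}$ is $G(x;t,X_t)/G(x_0;t,X_t)$. This is a reverse martingale, and it converges to the density on $\cT$. Any site $x$ shares a cone with the origin. Hence
\[
K(x)=\lim_{t\to\infty}G(x;t,X_t)/G(0;t,X_t)
\]
exists almost everywhere and is the density of $\PP_x^\theta$ with respect to $\PP_0^\theta$ on $\cT$. The function $K$ depends only on the path, solves \eqref{rec}, and has $K(0)=1$.

Let $\mu$ be the distribution of $K$ under $\PP_0^\theta$. Then $\theta_{\{K\in B\}}=\int_B\psi\dd\mu(\psi)$ for every Borel set $B$ of solutions. Comparing the path measures of the two sides gives
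\[
\int_B\PP_0^\psi(K\in B')\dd\mu(\psi)=\mu(B\cap B').
\]
So $\mu$-almost every $\psi$ has the property that $K=\psi$ holds $\PP^\psi_0$-almost everywhere. Such a $\psi$ is extremal: an eigenfunction $0\le\psi'\le\psi$ has $\PP_0^{\psi'}\le\PP_0^\psi$, so $\psi'=\int K\dd\PP_0^{\psi'}=\psi'(0)\psi$. Conversely, if $\theta$ is extremal, then every $\theta_{\{K\in B\}}$ is a multiple of $\theta$, so $\mu$ is a point mass. The property therefore characterizes normalized extremals, and they form a Borel set. Any representing measure on this set must be the distribution of $K$. This proves (i) and (iii), apart from the parametrization by $\sigma$.

Now let $\psi_1,\dots,\psi_N$ be extremals whose ratios $\psi_i(s_0,l_0+1)/\psi_i(s_0,l_0)$ at some site increase strictly with $i$. Choose disjoint open intervals $J_i$ around these ratios. The function
\[
R_t(j)=G(s_0,l_0+1;t,j)/G(s_0,l_0;t,j)
\]
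is nondecreasing in $j$ on the cone of $(s_0,l_0)$. So the sets $W_i(t)=\{j:R_t(j)\in J_i\}$ are ordered. Since $K=\psi_i$ almost everywhere for $\PP_x^{\psi_i}$,
\[
\psi_i(x)=\lim_{t\to\infty}\sum_{j\in W_i(t)}G(x;t,j)\psi_i(t,j).
\]
By multilinearity and the nonnegativity of the minors of $G$, we get $\det(\psi_i(s,l_k))\ge0$ for all $s$ and all $l_1<\dots<l_N$.

Suppose that $|\psi_1,\dots,\psi_N|$ vanishes at $(s,l)$. Expand it at time $t$ by the Cauchy-Binet formula. The minor of $G$ with rows $l,\dots,l+N-1$ and any $N$ columns in $[l,l+N-1+t-s]$ is positive, because nonintersecting paths with these ends exist. Hence the $\psi_i$ are linearly dependent on this segment at time $t$. The spaces of linear relations decrease with $t$, so one nontrivial combination vanishes on the whole cone of $(s,l)$. This is impossible, since the measures $\PP^{\psi_i}_{(s,l)}$ are nonzero and mutually singular. The Casoratian is therefore positive on the staircase. Another application of the Cauchy-Binet formula shows that it is positive on $\Z^3$.

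Two distinct normalized extremals have different ratios at some site. Their Casoratian then has no zeros, and at the origin it is the difference of their values of $\sigma$. So $\sigma$ is a continuous injective parameter, and $\Sigma$ is a Borel set. Taking $(s_0,l_0)=(0,0)$ gives (ii).
\end{proof}

We call the ordered set $\Sigma$ the \emph{spectral line}, and $\mu$ the \emph{spectral measure} of $\theta$. We shall freely relabel $\Sigma$ by order-preserving maps and rescale the $\psi_\sigma$. For a signed measure $\nu$ we write $\psi[\nu]=\int\psi_\sigma\dd\nu$, provided the integral converges absolutely at every site. By (i), $\psi[\nu]$ determines $\nu$.

\subsection{Completeness of the $\bar\partial$ eigenfunction}\label{sec-2-3}

The next proof squeezes a spectral measure between its neighbours, as is done for Busemann functions in \cite{JR}.

\begin{theorem}\label{thm-dbar}
Let $(f,g)$ be admissible and lie between two positive constants. Let $\varphi_p$, for $p$ in an open interval $I$, be positive eigenfunctions with the following properties.
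\begin{itemize}
\item[(a)] The function $\sigma(p)=\dot\varphi_p(0)/\varphi_p(0)$ is continuous and takes every positive value.
\item[(b)] There are a strictly increasing positive function $\lambda$ on $I$ and constants $C_p$ such that, on $\Z^3$ and for all $j\ge0$,
\[
C_p^{-1}\lambda(p)^j\varphi_p\le E_3^j\varphi_p\le C_p\lambda(p)^j\varphi_p .
\]
\end{itemize}
Then the spectral line is $I$. That is, every positive eigenfunction equals $\int_I\varphi_p\dd\mu(p)$ for a unique measure $\mu$.
\end{theorem}

\begin{proof}
Normalize $\varphi_p(0)=1$ and let $\mu_p$ be its spectral measure. For $p<q$, let $X$ and $X'$ be independent paths with laws $\PP_0^{\varphi_p}$ and $\PP_0^{\varphi_q}$. By (b), for $j'\ge j+d$ and $d\geq1$,
\[
\varphi_p(t,j')\varphi_q(t,j)\le C_pC_q\big(\lambda(p)/\lambda(q)\big)^d\varphi_p(t,j)\varphi_q(t,j').
\]
Multiplying by $G(0;t,j)G(0;t,j')$ and summing gives
\begin{equation}\label{tail}
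\mathrm{Prob}(X_t-X'_t\ge d)\le C_pC_q\big(\lambda(p)/\lambda(q)\big)^d .
\end{equation}

On the event $\sigma(X)>\sigma(X')$ we have $X_t>X'_t$ for all large $t$, because $R_t$ is nondecreasing. The transition probabilities of both paths are bounded below, by (b) and the bounds on $f,g$. By the conditional Borel-Cantelli lemma, paths that come within a fixed distance infinitely often almost surely meet infinitely often. Hence $X_t-X'_t\to\infty$ almost surely on this event, and \eqref{tail} shows that the event is null.

Thus $\sup\operatorname{supp}\mu_p\le\inf\operatorname{supp}\mu_q$. Since $\sigma(p)$ is the mean of $\mu_p$, the support of $\mu_p$ lies in $[\sigma(p-\varepsilon),\sigma(p+\varepsilon)]$ for every small $\varepsilon>0$. By continuity $\mu_p$ is a point mass, so $\varphi_p=\psi_{\sigma(p)}$. By (b), different $p$ give different extremals. By (a), there are no others.
\end{proof}

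\begin{example}[$\bar\partial$ solutions]\label{ex-1}
Let $\phi$ solve \eqref{dbar} and satisfy the associated Lax pair. Suppose that $\phi(p)$ is continuous for real $p\ge-\zeta$ and that, for each such $p$, it lies between two positive constants on $\Z^3$. The Lax pair at $p=-\zeta$ shows that Lemma \ref{lem-adm} applies with $v=(\alpha-\zeta)^n(\beta-\zeta)^m\phi(-\zeta)$. The functions $\varphi_p=\rho(p)\phi(p)$ satisfy (a) and (b) with $\lambda=\zeta+p$. Therefore the positive lmKP solutions with this Miura image are exactly the finite-valued functions
\[
w=\frac1{\rho(c)}\int_{(-\zeta,\infty)}\rho(p)\phi(p)\dd\mu(p),\qquad \mu\ge0,\quad\mu\ne0 .
\]
The solution $w=\phi(c)$ of \cite{SKZZ} corresponds to $\mu=\delta_c$. In particular, the spectral line of the vacuum is $(-\zeta,\infty)$, with extremals $\rho(p)$.
\end{example}

\begin{example}[Elliptic background]\label{ex-2}
We use Lam\'e-type plane wave factors, cf.\ \cite{YN}. Let $\vartheta_1,\vartheta_4$ be the Jacobi theta functions with nome in $(0,1)$. Let $0<a_1,a_2<a_3<\pi$ and $\xi=\xi_0+na_1+ma_2+la_3$ with $\xi_0$ real. For $a_3<p<\pi$ put
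\[
\varphi_p=\frac{\vartheta_4(\xi+p)}{\vartheta_4(\xi)}\lambda_1(p)^n\lambda_2(p)^m\lambda_3(p)^l,\qquad
\lambda_i(p)=\frac{\vartheta_1(p-a_i)}{\vartheta_1(p)\vartheta_1(a_i)} .
\]
Each $E_i\varphi_p/\varphi_p$ is elliptic in $p$, and its residue at $p=0$ does not depend on $i$. The difference of two of them has at most one simple pole, so it is constant in $p$. Evaluating at $p=a_3$ gives \eqref{lax} with $f=\wt v/v$ and $g=\wh v/v$, where
\[
v=\lambda_1(a_3)^n\lambda_2(a_3)^m\vartheta_4(\xi+a_3)/\vartheta_4(\xi).
\]
On the real line $\vartheta_4$ lies between positive constants. On $(0,\pi)$ the function $\vartheta_1$ is strictly log-concave, by its product formula after Jacobi's imaginary transformation. So $\lambda_3$ increases strictly from $0$ to $\infty$. Lemma \ref{lem-adm} and Theorem \ref{thm-dbar} apply, and the spectral line is $(a_3,\pi)$.
\end{example}

\section{Darboux transformation and the lSKP and NQC-KP equations}\label{sec-3}

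In this section we pass to the next member of the chain of eigenfunction equations. No $\bar\partial$ representation of $(f,g)$ is assumed.

\subsection{Darboux transformation}\label{sec-3-1}

Let $\theta$ be a positive eigenfunction. The Darboux transformation \cite{N}
\[
D_\theta\eta=\dot\eta-\frac{\dot\theta}{\theta}\eta=\frac{|\theta,\eta|}{\theta},\qquad
f'=f\,\frac{\theta\,E_1E_3\theta}{\wt\theta\,\dot\theta},\qquad g'=g\,\frac{\theta\,E_2E_3\theta}{\wh\theta\,\dot\theta}
\]
gives a new positive solution $(f',g')$ of \eqref{lkp}.

A function $z$ lies over $\theta$ if and only if $\eta=z\theta$ is an eigenfunction. In that case the common value in \eqref{bt} is $\chi=D_\theta\eta$. Conversely, given $\chi$, the equations $\Delta_iz=\chi/E_i\theta$ are compatible if and only if
\[
E_i\chi-E_j\chi=\frac{(E_i\theta-E_j\theta)\,E_iE_j\theta}{E_i\theta\,E_j\theta}\,\chi
\]
for all $i,j$. This is the Lax pair of $(f',g')$. Hence $D_\theta$ maps the eigenfunctions of $(f,g)$ onto those of $(f',g')$, with kernel $\R\theta$.

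Increasing solutions $z$ over $\theta$, up to an additive constant, therefore correspond to positive eigenfunctions of $(f',g')$. In probabilistic terms, passing from $z$ to its increments is the idea behind Siegmund duality \cite{S}.

\subsection{Classification of increasing solutions}\label{sec-3-2}

Let $\theta=\psi[\mu]$, where $\mu$ is a probability measure. Put
\[
\Sigma_-=\{\sigma\in\Sigma:\mu((0,\sigma])=0\},\qquad \Sigma_+=\{\sigma\in\Sigma:\mu([\sigma,\infty))=0\}.
\]
A \emph{cut} of $\mu$ is a number $r\in(0,1)$ such that $\mu(U)=1-r$ for some half-line $U=(s,\infty)$ or $U=[s,\infty)$. We then write $\theta_r=\psi[1_U\mu]$. Let $\cC$ be the set of cuts. For instance, a measure consisting of $d+1$ atoms has $d$ cuts.

\begin{theorem}\label{thm-cut}
Let $(f,g)$ be admissible, and suppose that $\mu$ is not a point mass.
\begin{itemize}
\item[(i)] A function $z$ lying over $\theta$ satisfies $\Delta_3z\ge0$ if and only if
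\begin{equation}\label{z}
z=\frac1\theta\Big(\int_\Sigma F\psi_\sigma\dd\mu+\int_{\Sigma_+}\psi_\sigma\dd\nu_+-\int_{\Sigma_-}\psi_\sigma\dd\nu_-\Big).
\end{equation}
Here $F$ is nondecreasing on a set of full $\mu$-measure, $\nu_\pm\ge0$, and all integrals converge absolutely. The data $F\in L^1(\mu)$ and $\nu_\pm$ are unique. Such a $z$ is either constant or increasing.
\item[(ii)] The solution $(f',g')$ is admissible. Its spectral line is $\Sigma_-\sqcup\cC\sqcup\Sigma_+$, in this order, and its extremal eigenfunctions are
\begin{equation}\label{list}
-D_\theta\psi_\sigma\ \ (\sigma\in\Sigma_-),\qquad D_\theta\theta_r\ \ (r\in\cC),\qquad D_\theta\psi_\sigma\ \ (\sigma\in\Sigma_+).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta_3z\ge0$ and $\eta=z\theta$. The main point is to show that $\eta$ has a spectral measure, although no growth condition is imposed on $z$.

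\emph{Step 1: $\eta$ is a difference of nonnegative eigenfunctions.} Fix a staircase site $x=(s,l)$, and put $x'=(s+1,l)$ and $x''=(s+1,l+1)$. Let $\EE$ be the expectation for the probability measure $\PP_x^\theta/\theta(x)$. The function
\[
L_t(j)=\frac{\theta(x)\,G(x'';t,j)}{\theta(x'')\,G(x;t,j)}
\]
is nondecreasing in $j$. Writing $L_t=L_t(X_t)$ and $z_t=z(t,X_t)$, we have
\[
\EE L_t=1,\qquad \EE z_t=z(x),\qquad \EE L_tz_t=z(x'').
\]
The sequence $L_t$ is a reverse martingale. By Proposition \ref{prop}(iii), its limit $L_\infty$ is a constant multiple of $\psi_\sigma(x'')/\psi_\sigma(x)$ at $\sigma=\sigma(X)$. This ratio increases strictly with $\sigma$, by Proposition \ref{prop}(ii) at $x'$ and \eqref{rec}. As $\mu$ is not a point mass, $L_\infty$ is not constant. By Jensen's inequality,
\[
\EE(L_t-1)^+\ge\varepsilon:=\EE(L_\infty-1)^+>0\qquad\text{for all }t>s.
\]

Fix $t$, and put $H(j)=\EE\,1_{\{X_t>j\}}$ and $\Gamma(j)=\EE\,(L_t-1)1_{\{X_t>j\}}$. The polygon through the points $(H(j),\Gamma(j))$ joins $(0,0)$ to $(1,0)$. It is concave because $L_t(j)$ is nondecreasing, and its height is $\EE(L_t-1)^+$. Therefore
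\[
\Gamma\ge\varepsilon\min(H,1-H)\ge\varepsilon H(1-H).
\]
Let $z_t'$ be an independent copy of $z_t$. Summation by parts gives
\begin{align*}
z(x'')-z(x)=\sum_j\Gamma(j)\,\Delta_3z(t,j)&\ge\varepsilon\sum_jH(j)\big(1-H(j)\big)\Delta_3z(t,j)\\
&=\frac\varepsilon2\,\EE|z_t-z_t'|\ \ge\ \frac\varepsilon2\,\EE|z_t-z(x)| .
\end{align*}
Thus $\sum_jG(x;t,j)|\eta(t,j)|$ is bounded in $t$, for every $x$. The two sums $\sum_jG(x;t,j)\eta(t,j)^\pm$ are nondecreasing in $t$. Their limits $\eta_\pm$ are nonnegative solutions of \eqref{rec}, and $\eta=\eta_+-\eta_-$. Hence $\eta=\psi[\nu]$ for a unique signed measure $\nu$.

\emph{Step 2: monotonicity passes to the measures.} Let $J<J'$ be disjoint half-open intervals whose endpoints are not atoms of the spectral measures of $\theta$ and $\eta_\pm$. Define $R_t$ at the origin, as in the proof of Proposition \ref{prop}, and let $W(t)=R_t^{-1}(J)$ and $W'(t)=R_t^{-1}(J')$. By Proposition \ref{prop}(iii),
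\[
\sum_{j\in W(t)}G(0;t,j)\theta(t,j)\to\mu(J),\qquad \sum_{j\in W(t)}G(0;t,j)\eta(t,j)\to\nu(J),
\]
and likewise for $J'$. If $j\in W(t)$ and $j'\in W'(t)$, then $j<j'$, so $\theta(t,j)\eta(t,j')\ge\theta(t,j')\eta(t,j)$. It follows that $\mu(J)\nu(J')\ge\nu(J)\mu(J')$. Every open subset of $\{\sigma<\sigma'\}$ is a countable disjoint union of such rectangles $J\times J'$. By regularity of finite measures,
\begin{equation}\label{mono}
\mu\otimes\nu-\nu\otimes\mu\ge0\qquad\text{on }\{\sigma<\sigma'\}.
\end{equation}

Write $\nu=F\mu+\nu_{\rm s}$, with $\nu_{\rm s}$ singular with respect to $\mu$. The left side of \eqref{mono} is the sum of the mutually singular measures
\[
(F(\sigma')-F(\sigma))\,\mu\otimes\mu,\qquad \mu\otimes\nu_{\rm s},\qquad -\nu_{\rm s}\otimes\mu .
\]
So each of them is nonnegative on $\{\sigma<\sigma'\}$. The first shows that $F$ has a nondecreasing version. The second shows that the negative part of $\nu_{\rm s}$ is carried by $\{\sigma':\mu((0,\sigma'))=0\}$. Since $\nu_{\rm s}$ does not charge atoms of $\mu$, this part is carried by $\Sigma_-$. In the same way, the third shows that the positive part is carried by $\Sigma_+$. This proves \eqref{z} and the uniqueness of its data.

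\emph{Step 3: the new extremals.} Suppose that $z$ has the form \eqref{z}. Let $q$ be the quantile function of $\mu$ on $(0,1)$. Then $F\circ q$ agrees almost everywhere with a nondecreasing function, whose Stieltjes measure we call $\omega$. This function is constant on the open intervals where $q$ is constant, so $\omega$ is carried by $\cC$. We have
\[
|\theta,\psi[F\mu]|=\iint_{r_1<r_2}|\psi_{q(r_1)},\psi_{q(r_2)}|\,\omega\big((r_1,r_2)\big)\dd r_1\dd r_2=\int_\cC|\theta,\theta_r|\dd\omega(r),
\]
by Tonelli's theorem. Consequently
\begin{equation}\label{mix}
\dot\theta\,\Delta_3z=D_\theta\eta=\int_{\Sigma_-}(-D_\theta\psi_\sigma)\dd\nu_-+\int_\cC D_\theta\theta_r\dd\omega+\int_{\Sigma_+}D_\theta\psi_\sigma\dd\nu_+ .
\end{equation}
All functions in \eqref{list} are positive, by Proposition \ref{prop}(ii). So \eqref{mix} is either positive everywhere or identically zero. This completes (i). Since $D_\theta$ is onto, it also shows that $(f',g')$ is admissible.

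A nonnegative eigenfunction $\chi$ of $(f',g')$ determines $\nu$ up to a multiple of $\mu$. It therefore determines $(\nu_-,\omega,\nu_+)$. This correspondence is additive and homogeneous, and it sends the functions \eqref{list} to distinct point masses. Hence these functions are extremal and pairwise non-proportional. By \eqref{mix}, there are no other extremals.

It remains to check the order. Column operations give $\theta\,|D_\theta\eta,D_\theta\eta'|=|\theta,\eta,\eta'|$. For $\sigma<\sigma'$ in $\Sigma_-$ and cuts $r<r'$,
\begin{gather*}
|\theta,-\psi_\sigma,-\psi_{\sigma'}|=|\psi_\sigma,\psi_{\sigma'},\theta|,\qquad
|\theta,-\psi_\sigma,\theta_r|=|\psi_\sigma,\theta-\theta_r,\theta_r|,\\
|\theta,\theta_r,\theta_{r'}|=|\theta-\theta_r,\theta_r-\theta_{r'},\theta_{r'}| .
\end{gather*}
For $\sigma<\sigma'$ in $\Sigma_+$, the corresponding determinants are $|\theta-\theta_r,\theta_r,\psi_\sigma|$ and $|\theta,\psi_\sigma,\psi_{\sigma'}|$. In each case the three entries have spectral measures carried by successive intervals. So each determinant is positive, by Proposition \ref{prop}(ii).
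\end{proof}

The hypothesis on $\mu$ cannot be removed, as we shall see in Sec.\ref{sec-4-3}.

\section{Soliton solutions}\label{sec-4}

In this section we iterate Theorem \ref{thm-cut} to compute the spectral line of a soliton, and then specialize to the solitons of the $\bar\partial$ problem.

\subsection{Solitons on an admissible background}\label{sec-4-1}

Fix an admissible $(f,g)$ and points $\cK=\{\kappa_1<\dots<\kappa_M\}$ of its spectral line $\Sigma$. We identify a vector $\bv\in\R^M$ with the measure $\sum_jv_j\delta_{\kappa_j}$. Let $A$ be a real $N\times M$ matrix of rank $N$, with rows $\bv_1,\dots,\bv_N$ and row space $V$. Put
\[
T=|\psi[\bv_1],\dots,\psi[\bv_N]|,\qquad D_V\eta=\frac{|\psi[\bv_1],\dots,\psi[\bv_N],\eta|}{T}.
\]
The \emph{soliton} $(f_V,g_V)$ is given by the formulas for $(f',g')$ with $T$ in place of $\theta$.

As in \cite{KW}, we assume that $A$ is \emph{totally nonnegative}, meaning that all its maximal minors are nonnegative. Then $T>0$, by the Cauchy-Binet formula and Proposition \ref{prop}(ii). We also assume that $A$ has no \emph{coloop}, meaning that no $\delta_{\kappa_j}$ belongs to $V$. On the vacuum this is no restriction, since coloops can be removed; see the proof of Corollary \ref{cor-2}.

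The \emph{span} of a nonzero vector is the smallest interval containing its support. Choose a basis of $V^\perp=\ker A$ that minimizes the total number of points of $\cK$ in its spans, cf.\ \cite{KS}. The spans then have distinct left ends and distinct right ends, since otherwise an elimination would shorten one of them. We call them the \emph{arcs of $A$}, and write $\bc^s$ for the basis vector with span $s$.

For any basis with distinct left ends and distinct right ends, the vectors of $V^\perp$ supported in a given interval are spanned by the basis vectors supported there. Hence all such bases give the same arcs. In the continuous theory, intervals of this kind label asymptotic line solitons \cite{CK}.

We also count each point of $\Sigma\setminus\cK$ as an arc of length zero. Let $\cA(V)$ be the set of arcs that are maximal under inclusion. Their left ends and their right ends put $\cA(V)$ in the same total order.

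For $s\in\cA(V)$ we define a measure $\be_s$. If $s$ is a point $\sigma\notin\cK$, then $\be_s=\pm\delta_\sigma$. Otherwise $\be_s\in\R^M$ is a vector with
\[
\langle\be_s,\bc^s\rangle\ne0,\qquad\langle\be_s,\bc^{s'}\rangle=0\quad\text{for all other arcs $s'$ of $A$}.
\]
Because $s$ is maximal, the span of the vectors $\bc^{s'}$, $s'\neq s$, does not depend on the basis. So $\be_s$ is determined up to a factor and up to an element of $V$.

\begin{theorem}\label{thm-arc}
Let $A$ be totally nonnegative without coloops. Then $(f_V,g_V)$ is admissible and its spectral line is $\cA(V)$. With a suitable choice of the signs of the $\be_s$, its extremal eigenfunctions are
\[
\chi_s=D_V\psi[\be_s],\qquad s\in\cA(V).
\]
\end{theorem}

\begin{proof}
Put $A$ in reduced row echelon form, and let $V_j$ be spanned by its last $j$ rows. Each maximal minor of these rows is either zero or equal to a maximal minor of $A$, obtained by adjoining the pivot columns of the other rows. So each $V_j$ is totally nonnegative.

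We prove the theorem for $V_j$ by induction on $j$, together with two further statements:
\begin{itemize}
\item[($*$)] $D_V$ is a composition of Darboux transformations by positive eigenfunctions, and its kernel on eigenfunctions is $\psi[V]$;
\item[($**$)] if $\int\chi_s\dd\mu(s)$ is finite, then $\psi[\int\be_s\dd\mu(s)]$ converges absolutely.
\end{itemize}
For $V_0=0$ all arcs are points, and everything follows from Proposition \ref{prop}. For the inductive step, write $V=V_j$ and $V'=V_{j+1}=V+\R\bv$, where $\bv$ is the new row.

Both Casoratians have constant sign, so after a change of sign of $\bv$ the eigenfunction $\theta=D_V\psi[\bv]$ is positive. We have $D_{V'}=D_\theta D_V$, since both sides are monic operators in $E_3$ of order $j+1$ that annihilate $\psi[V']$. This gives ($*$) for $V'$.

Let $\mu$ be the spectral measure of $\theta$ on $\cA(V)$. By ($*$), ($**$) and the uniqueness of spectral measures on $\Sigma$,
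\[
\bv\equiv\int\be_s\dd\mu(s)\pmod V .
\]
Hence $\mu$ is carried by finitely many maximal arcs $s_0<\dots<s_d$ with ends in $\cK$. After positive rescalings of the $\be_s$, and rescalings of the $\bc^s$, we may assume that
\[
\bv\equiv\be_{s_0}+\dots+\be_{s_d}\pmod V,\qquad \langle\be_{s_i},\bc^{s_i}\rangle=1 .
\]

We claim that $d\ge1$. The pivot $\kappa$ of $\bv$ lies to the left of the supports of all vectors of $V$. So the point $\kappa$ is a maximal arc of $V$, for which both $\bc$ and $\be$ may be taken proportional to $\delta_\kappa$. It is one of the $s_i$, because $\langle\bv,\delta_\kappa\rangle\ne0$. If $d=0$, then $\delta_\kappa\in V'$, which is excluded.

Write $s_i=[a_i,b_i]$. A basis of $V'^\perp$ consists of the $\bc^s$ with $s\notin\{s_0,\dots,s_d\}$ and the vectors
\[
\bc^{s_i}-\bc^{s_{i-1}},\qquad\text{with span }[a_{i-1},b_i],\qquad i=1,\dots,d .
\]
The left ends are again distinct, and so are the right ends. Thus the arcs of $V'$ arise by replacing $s_0,\dots,s_d$ with these $d$ new arcs.

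We now find the maximal ones. Since $d\geq1$, each old maximal arc $s$ with $s_0\le s\le s_d$ is properly contained in a new arc. In particular, old non-maximal arcs remain non-maximal. A new arc properly contains an old maximal arc, so it lies in no old arc; nor does it lie in another new arc. An old maximal arc $s<s_0$ starts to the left of $a_0$, and an old maximal arc $s>s_d$ ends to the right of $b_d$, so these remain maximal. Therefore
\[
\cA(V')=\{s\in\cA(V):s<s_0\}\ \sqcup\ \{[a_{i-1},b_i]:1\le i\le d\}\ \sqcup\ \{s\in\cA(V):s>s_d\}.
\]

As $\mu$ is not a point mass, Theorem \ref{thm-cut} applies to $\theta$. It shows that $(f_{V'},g_{V'})$ is admissible, and that its spectral line is this same ordered set, with the $d$ cuts in place of the $d$ new arcs. By \eqref{list}, the extremals are $D_{V'}\psi[\be']$, where $\be'$ runs through
\[
-\be_s\ \ (s<s_0),\qquad \be_{s_i}+\dots+\be_{s_d}\ \ (1\le i\le d),\qquad \be_s\ \ (s>s_d).
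\]
Each of these that lies in $\R^M$ is orthogonal to all vectors of the new basis except the one belonging to its own arc. So these are the required measures for $V'$. Finally, the integrals against $\nu_\pm$ in \eqref{z} converge absolutely, so ($**$) for $V$ implies ($**$) for $V'$.
\end{proof}

With Example \ref{ex-2}, the theorem gives all positive eigenfunctions of totally nonnegative elliptic solitons with spectral parameters in $(a_3,\pi)$.

There is a related finite-dimensional problem, namely to describe the totally nonnegative subspaces of $\R^M$ that contain $V$ as a hyperplane. It belongs to the theory of flag positroids \cite{BEW}, and Rizer and Yip \cite{RY} describe the positroids that occur by means of unblocked positions of a decorated permutation. Theorem \ref{thm-arc} concerns all positive solutions of the Lax pair, with no assumption on their form or growth.

\subsection{Solitons of the $\bar\partial$ problem}\label{sec-4-2}

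From now on the background is the vacuum, so $\Sigma=(-\zeta,\infty)$ and $\psi_p=\rho(p)$. The soliton eigenfunction of \cite{SKZZ} is determined by
\begin{equation}\label{sol}
\phi(p)=1+\sum_{j}\sum_{i=1}^{N}\frac{\rho^{(0)}_{j,i}\,\rho(k_j)\phi(k_j)}{\rho(k_i')\,(k_i'-p)} .
\end{equation}
We take real constants $\rho^{(0)}_{j,i}$ and distinct points $k_j,k_i'>-\zeta$, which together form $\cK$.

Let $Q(p)=\prod_i(p-k_i')$. Let the $i$th row of $A$ have the entry $1/Q'(k_i')$ at $k_i'$, the entries $\rho^{(0)}_{j,i}/Q(k_j)$ at the $k_j$, and zeros elsewhere. Every matrix of rank $N$ has this form after row operations. Taking residues in \eqref{sol} shows that the monic polynomial $P=Q\phi$ satisfies
\[
\sum_jA_{ij}\rho(\kappa_j)P(\kappa_j)=0,\qquad i=1,\dots,N.
\]
These conditions determine $P$ when $T\neq0$. The monic polynomial $D_V\rho(p)/\rho(p)$ also satisfies them. Hence
\begin{equation}\label{link}
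Q(p)\rho(p)\phi(p)=D_V\rho(p).
\end{equation}

Suppose that $A$ is, up to row operations, totally nonnegative without coloops. Let $\Omega$ be the complement in $(-\zeta,\infty)$ of the union of the arcs of $A$. It is open and disjoint from $\cK$.

\begin{corollary}\label{cor-1}
The positive lmKP solutions whose Miura image is the soliton \eqref{sol} are exactly the nonzero finite-valued functions
\begin{equation}\label{w}
w=\frac1{\rho(c)}\Big(\int_\Omega\rho(p)|\phi(p)|\dd\mu(p)+\sum_s\mu_s\,D_V\psi[\be_s]\Big),\qquad\mu\ge0,\quad\mu_s\ge0,
\end{equation}
where $s$ runs through the maximal arcs of $A$. The data $\mu,\mu_s$ are unique. For $c\notin\cK$, the solution $w=\phi(c)$ has constant sign if and only if $c\in\Omega$.
\end{corollary}

\begin{proof}
Formula \eqref{w} follows from Theorem \ref{thm-arc} and \eqref{link}. If $D_V\rho(c)$ has constant sign, then ($*$) and ($**$) give $\pm\delta_c\equiv\int\be_s\dd\mu(s)$ modulo $V$. For $c\notin\cK$ this forces $c\in\cA(V)$, that is, $c\in\Omega$. The converse is part of Theorem \ref{thm-arc}.
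\end{proof}

Theorem \ref{thm-cut}, with $\Sigma=\cA(V)$, now lists the increasing lSKP solutions over each non-extremal solution \eqref{w}. The next result settles the remaining cases.

\begin{corollary}\label{cor-2}
Let $\theta=\chi_s$ be an extremal eigenfunction of the soliton \eqref{sol}.
\begin{itemize}
\item[(i)] The Darboux transform by $\theta$ is again a totally nonnegative soliton without coloops on the vacuum. Its positive eigenfunctions $\chi$, given by Theorem \ref{thm-arc}, yield all increasing solutions over $\theta$ through $\Delta_iz=\chi/E_i\theta$.
\item[(ii)] If $\theta=\rho(c)|\phi(c)|$ with $c\in\Omega$, then every increasing solution over $\theta$ is
\begin{equation}\label{LK}
z=z(0)+\int_{\cA(V)}\big(z_s-z_s(0)\big)\dd\mu(s)
\end{equation}
for a unique measure $\mu\geq0$. Here $z_s=\chi_s/\theta$ for $s>c$, $z_s=-\chi_s/\theta$ for $s<c$, and
\[
z_c=\frac{\partial_p\phi(c)}{\phi(c)}+\frac n{\alpha+c}+\frac m{\beta+c}+\frac l{\zeta+c}.
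\]
\end{itemize}
\end{corollary}

\begin{proof}
If $s$ is a point outside $\cK$, add it to $\cK$ with a zero column of $A$. Let $A'$ be $A$ with the row $\be_s$ appended, and let $V'$ be its row space.

We first show that $A'$ is totally nonnegative. For a positive diagonal matrix $Y=\mathrm{Diag}(y_j)$, the matrix $AY$ is totally nonnegative, has no coloops, and has the same arcs as $A$, with $\be_sY$ in place of $\be_s$. By Theorem \ref{thm-arc}, the Casoratian of $A'Y$ at the origin is never zero. It is positive for $Y=I$, hence for all $Y$. It is a linear combination of the monomials $\prod_{j\in J}y_j$, $|J|=N+1$, whose coefficients are positive multiples of the maximal minors of $A'$. Letting $y_j\to\infty$ for $j\in J$ shows that each minor is nonnegative.

Next we remove the coloops. Let $C=\{\kappa\in\cK:\delta_\kappa\in V'\}$ and $\Pi(p)=\prod_{\kappa\in C}(p-\kappa)$. The Darboux transformations by the $\rho(\kappa)$, $\kappa\in C$, leave the vacuum unchanged, and their product $\Pi(E_3-\zeta)$ sends $\rho(p)$ to $\Pi(p)\rho(p)$. Therefore
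\[
D_{V'}=D_{V''}\,\Pi(E_3-\zeta),\qquad V''=V'\,\mathrm{Diag}(\Pi(\kappa_j)),
\]
and $V'$ and $V''$ define the same soliton. The space $V''$ has no coloops. Take a basis of $V'$ consisting of the $\delta_\kappa$, $\kappa\in C$, followed by rows $B$ that vanish on $C$. For a set $J$ of columns disjoint from $C$, the minor of this basis on $C\cup J$ is the minor of $B$ on $J$ times the sign of $\prod_{j\in J}\Pi(\kappa_j)$. So the nonzero maximal minors of $B\,\mathrm{Diag}(\Pi(\kappa_j))$ all have one sign. This proves (i).

In case (ii) we have $C=\{c\}$, and $V''=V\,\mathrm{Diag}(\kappa_j-c)$ has the same maximal arcs as $V$. Moreover $D_\theta D_V=D_{V''}(E_3-\zeta-c)$. By Theorem \ref{thm-arc}, the extremals for $V''$ are, up to constant factors, the functions $D_\theta\chi_s$ with $s\ne c$, together with
\[
D_{V''}\rho(c)=D_\theta D_V\,\partial_p\rho(c).
\]
By \eqref{link}, the last one corresponds to $z_c$. The signs for $s\ne c$ follow from Proposition \ref{prop}(ii), and the sign of $z_c$ follows by letting $s\to c$ in $\Omega$. Summing the increments of $z$ from the origin gives \eqref{LK}.
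\end{proof}

\subsection{Comparison with the known formulations}\label{sec-4-3}

The function $z_c$ is the lSKP variable of \cite{SKZZ}. Through \eqref{nqc} with $a=c$, it gives the first formulation of the NQC-KP equation in that paper. The second formulation uses $\phi(b)/\phi(a)$, and for $b\in\Omega$ it corresponds to a multiple of $z_b$.

Formula \eqref{LK} shows that these two formulations are extreme rays of the cone of increasing solutions over $\phi(c)$, taken modulo constants. The only other extreme rays are the finitely many $z_s$ attached to the maximal arcs of $A$. By the uniqueness in \eqref{LK}, $z_c$ is not of the form \eqref{z}, so Theorem \ref{thm-cut} does fail for point masses. Table \ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Equation & Solutions in \cite{SKZZ} & All positive or increasing solutions\\
\hline
lmKP & $\phi(c)$ & \eqref{w}\\
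\hline
lSKP over $\phi(c)$, $c\in\Omega$ & $z_c$ and $\dfrac{\rho(b)\phi(b)}{\rho(c)\phi(c)}$\rule[-2.5ex]{0pt}{6.5ex} & \eqref{LK}\\
\hline
lSKP over another extremal & & Corollary \ref{cor-2}(i)\\
\hline
lSKP over a non-extremal & & \eqref{z}\\
\hline
\end{tabular}
\caption{Solutions over a totally nonnegative soliton. The NQC-KP solutions follow by \eqref{nqc}.}
\label{tab}
\end{table}

\begin{example}
Let $A=(1,1,1,1)$ and $\rho_j=\rho(\kappa_j)$. The arcs are $[\kappa_i,\kappa_{i+1}]$ for $i=1,2,3$, and all three are maximal. Their eigenfunctions are
\[
\chi_i=\frac{\sum_{j\le i<j'}(\kappa_{j'}-\kappa_j)\rho_j\rho_{j'}}{\rho_1+\rho_2+\rho_3+\rho_4}.
\]
The outer two are the limits of $|D_V\rho(p)|$ at $p=\kappa_1$ and $p=\kappa_4$. The middle one has $\be=(0,0,1,1)$, which is not congruent modulo $V$ to a multiple of any $\delta_p$. So $\chi_2/\rho(c)$ is a positive lmKP solution that comes from no single value of the $\bar\partial$ eigenfunction. Being extremal, it is not a mixture of the values of constant sign either.
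\end{example}

\begin{example}
For $A=\left(\begin{smallmatrix}1&0&0&-1\\0&1&1&0\end{smallmatrix}\right)$ the arcs are $[\kappa_1,\kappa_4]$ and $[\kappa_2,\kappa_3]$. The second is nested in the first and contributes nothing to \eqref{w}. The whole interval $[\kappa_1,\kappa_4]$ collapses to one point of the spectral line.
\end{example}

\section{Conclusion}\label{sec-5}

We have described the positive part of the chain of lKP-type eigenfunction equations. A positive lmKP solution over an admissible lKP solution is a measure on the spectral line. When that measure is not a point mass, an increasing lSKP or NQC-KP solution over it is a monotone density, together with masses outside its convex hull. The corresponding Darboux transformation replaces that hull by the cuts of the measure. For totally nonnegative solitons this rule produces the maximal arcs. On the vacuum background it leads to a complete list at both levels of the chain.

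Some cases are not covered. We have not classified complex solutions or solutions with changes of sign. On a general background, the Darboux transformation by an extremal eigenfunction is not described by Theorem \ref{thm-cut}. We have also not shown that every admissible solution has a nonempty spectral line, although this holds for the backgrounds of Theorem \ref{thm-dbar} and for their solitons. We expect the description by maximal arcs to hold for the line solitons of the continuous KP-II equation as well, but this would need a separate proof.

\end{document}
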